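\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{lemA}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rmq}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pq}{\mathrm{P}^{\omega}}
\newcommand{\Eq}{\mathrm{E}^{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title{Kalikow's transience problem for long-range\\ random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}

\subsection{Introduction}

For nearest-neighbour random walks in an iid random environment (RWRE) on $\Z$, recurrence was characterized by Solomon \cite{Solomon}. His criterion shows that the mean transition probabilities can be misleading: the RWRE may be recurrent, and extremely slow \cite{Sinai}, although the walk in the mean environment is transient. In 1981 Kalikow \cite[Problem 3]{Kalikow} asked whether every iid elliptic environment is transient in dimension $d\geq 3$. The answer is known to be positive under ballisticity conditions, for balanced environments \cite{GZ}, for small isotropic perturbations of the simple random walk \cite{BK,BZ} and for Dirichlet environments \cite{Sabot}. The recent preprint \cite{OAI} on the ballisticity conjecture assumes directional transience, so it does not bear on this question.

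With long jumps the same question arises in every dimension. A symmetric homogeneous walk on $\Z^d$ with jump probabilities of order $|z|^{-s}$ is transient when $d<s<2d$, and for $d\leq 2$ it is recurrent when $s\geq 2d$ (see \cite{Baumler}). Does this transience survive disorder? For reversible walks one can use electrical networks. This was done by Berger \cite{Berger} for long-range percolation, and by Caputo, Faggionato and Gaudilli\`ere \cite{CFG} for walks on point processes. There are related results for the vertex-reinforced jump process \cite{DMR}.

Without reversibility there is no Rayleigh monotonicity, and the invariant measure is unknown. The published work on non-reversible long-range models relies on additional structure, such as a balance condition \cite{CCKW}, an assumed invariant measure \cite{KKM} or uniform directional transience \cite{CP}.

In this paper we solve the long-range version of Kalikow's problem in the whole range $s<2d$. We prove that an irreducible iid environment is transient as soon as its \emph{mean} jump law passes an explicit series test. No symmetry, smallness or quantitative ellipticity is assumed, and the environment may contain arbitrarily deep traps. The test is sharp: for regular symmetric jump laws on $\Z$, and on the hierarchical lattice, it holds exactly when the mean walk is transient. The test always fails for bounded jumps, so Kalikow's original nearest-neighbour problem is not settled here.

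\subsection{Definitions and statement of the results}

Let $\Gamma$ be a countably infinite abelian group, the main example being $\Z^d$ with $d\geq1$. An environment is a family $\omega=(\omega_x)_{x\in\Gamma}$ of probability measures on $\Gamma$. Under $\Pq_x$, the process $(X_n)_{n\geq0}$ is the Markov chain with $X_0=x$ and
\[
\Pq_x(X_{n+1}=y+z\mid X_n=y)=\omega_y(z).
\]
Throughout, the $\omega_x$ are iid under a law $\Prob$. The annealed law is $\Prob_x(\cdot)=\E[\Pq_x(\cdot)]$. We write $\Eq_x$ and $\E_x$ for the corresponding expectations, and we set
\[
R(n)=\#\{X_i:\ 0\leq i<n\}\quad(0\leq n\leq\infty),\qquad H_y=\inf\{n\geq0:\ X_n=y\}.
\]

\begin{defin}
The mean jump law is $q(z)=\E[\omega_0(z)]$. The mean walk is the random walk with iid steps of law $q$. For $n\geq1$, let
\[
T(n)=\inf\{q(\Gamma\setminus A):\ A\subset\Gamma,\ |A|\leq n\}
\]
be the mass left after removing the $n$ largest atoms of $q$. We consider the condition
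\begin{equation}\tag{K}\label{K}
\sum_{n\geq1}\frac{1}{n^2\,T(n)}<\infty .
\end{equation}
\end{defin}

Since $T$ is non-increasing, \eqref{K} is equivalent to $\sum_{j\geq 0}2^{-j}/T(2^j)<\infty$. Our main result is the following.

\begin{theo}\label{th1}
Assume \eqref{K}. Then, $\Prob_0$ almost surely, either the walk visits finitely many sites or it visits every site finitely many times. In particular, if the environment is almost surely irreducible, the walk is transient in almost every environment.
\end{theo}

The proof also bounds the probability of a late return, when time is measured by the number of sites visited.

\begin{theo}\label{th2}
Assume that $T(n)\geq cn^{-\theta}$ for all $n\geq 1$, where $c>0$ and $\theta\in(0,1)$. There is a constant $C$, depending only on $c$ and $\theta$, such that for all $x\in\Gamma$ and $N\geq1$,
\[
\Prob_0\big(\exists n:\ X_n=x\text{ and }R(n)\geq N\big)\leq C\,N^{1-1/\theta}.
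\]
\end{theo}

On $\Z^d$ these theorems give the following.

\begin{coro}\label{cor}
Consider an iid, almost surely irreducible environment on $\Z^d$, $d\geq 1$.
\begin{enumerate}
\item[(i)] If $q(z)\geq c|z|^{-2d}(\log|z|)^b$ for some $c>0$, some $b>1$ and all large $|z|$, the walk is almost surely transient.
\item[(ii)] If $q(z)\geq c|z|^{-d-\alpha}$ for some $c>0$, some $\alpha\in(0,d)$ and all large $|z|$, the walk is almost surely transient, and the probability in Theorem \ref{th2} is at most $CN^{1-d/\alpha}$.
\end{enumerate}
\end{coro}

For $\alpha<\min(d,2)$, the exponent $1-d/\alpha$ is that of the tail of the last return time of a homogeneous $\alpha$-stable walk.

\begin{rmq}
Let $d<s<2d$, and let $\nu$ be a probability on $\Z^d\setminus\{0\}$ with $\nu(z)$ of order $|z|^{-s}$. The corollary gives transience in each of the following models.
\begin{itemize}
\item The walk along uniformly chosen outgoing edges in Kleinberg's directed small world \cite{Kleinberg} on $\Z^d$. Each site has its $2d$ lattice edges and one extra outgoing edge with displacement of law $\nu$, so $q\geq\nu/(2d+1)$.
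\item The same walk on directed long-range percolation. All lattice edges are present, and each other edge $(x,x+z)$ is present independently with probability $p(z)$ of order $|z|^{-s}$. Jensen's inequality gives $q(z)\geq c\,p(z)$.
\item Any elliptic nearest-neighbour iid environment in which each site receives, with probability $\varepsilon>0$, one extra outgoing edge of weight $\varepsilon$ and displacement of law $\nu$. For $d\geq3$ one may take $s>d+2$, so that $q$ has finite variance.
\item The environment $\omega_x=(1-\eta_x)\mathbf 1_{\{Z_x\}}+\eta_x\nu$, where $Z_x$ has law $\nu$ and $\eta_x\in(0,1]$ is independent of $Z_x$ and has an arbitrary law. Here $q=\nu$.
\end{itemize}
In the last model, two sites that point at each other form a trap whose depth can have an arbitrarily heavy tail. This is why Theorem \ref{th2} involves $R(n)$ rather than $n$.
\end{rmq}

Our last theorem shows that \eqref{K} cannot be weakened. The hierarchical lattice is the group $\bigoplus_{i\geq1}\Z/2\Z$, and $\Gamma_j$ denotes the subgroup generated by its first $j$ coordinates.

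\begin{theo}\label{th3}
Let $q$ be a probability on $\Gamma$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $\Gamma=\Z$ and $q$ is symmetric. For $n\geq1$, $q(n)$ is positive and non-increasing, and $n^aq(n)$ is non-decreasing for some $a<3$.
\item[(b)] $\Gamma$ is the hierarchical lattice, $q$ is positive, and $q(x)\geq q(y)$ whenever $x\in\Gamma_j$ and $y\notin\Gamma_j$ for some $j\geq 0$.
\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{K} holds;
\item[(ii)] every iid, almost surely irreducible environment with mean jump law $q$ is almost surely transient;
\item[(iii)] the mean walk is transient.
\end{enumerate}
\end{theo}

\begin{rmq}
Every sequence of positive masses with sum $1$ can be arranged as in (b). So \eqref{K} is the exact condition under which the masses of $q$ force transience, whatever the group and their positions in it. On $\Z$ and $\Z^2$ the exponent $2d$ in Corollary \ref{cor} is optimal. On $\Z^d$ with $d\geq3$ we expect transience to hold also for $s\geq 2d$, but we do not prove this.
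\end{rmq}

\subsection{Sketch of the proof}

The proof uses three classical facts. First, under the annealed law, the first step out of a new site has law $q$. Second, the probability of hitting $y$ does not depend on $\omega_y$, an observation that underlies Kalikow's criterion \cite{Kalikow}. Third, translation invariance turns a sum over starting points into a sum over end points, which is the simplest case of the mass transport principle \cite{BLPS}. For homogeneous walks, cutting the trajectory at rarer and rarer jumps, and series of the type \eqref{K}, are familiar from the theory of locally finite groups \cite{DE,Lawler,BW}.

\subsubsection{Only new sites are counted}
We cut the trajectory into blocks. Block $k$ ends with a rare jump, chosen so that each new site has probability $2^{-k}$ of producing one. Each particular displacement is produced with probability at most a small number $\delta_k$. The first $k$ blocks then visit of order $2^k$ sites at most, however long the walk is trapped (Lemma \ref{lem:fresh}).

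\subsubsection{A rare jump spreads the walk}
Suppose that block $k$ ends with a jump out of $y$. As long as the walk does not come back to $y$, we may average over $\omega_y$, which gives every landing point a weight at most $\delta_k$. The sum over landing points of the probability that the next block visits a given site $x$ is of order $2^k$, by mass transport. There are also about $2^k$ choices for $y$. This gives the bound $4^k\delta_k$.

\subsubsection{Coming back to the take-off site costs no more}
The site $y$ was selected by the walk, so its surroundings are not typical, and we cannot show that a return to $y$ is unlikely. We use mass transport twice instead. Seen from $y$, about $2^k$ landing points lead back to $y$, and the rest of the block visits about $2^k$ sites, one of which must be $x$. This again gives $4^k\delta_k$ (Proposition \ref{prop:main}).

\subsubsection{Conclusion}
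Condition \eqref{K} implies that $\sum_k4^k\delta_k<\infty$ (Lemma \ref{lem:series}). Hence every site is visited in only finitely many blocks.

\section{The proof}

\subsection{Cutting the walk at rare jumps}

In this section we define the blocks. The function
\[
M(\delta)=\sum_{z\in\Gamma}\min(q(z),\delta)
\]
is continuous on $[0,1]$, with $M(0)=0$ and $M(1)=1$. For every $k\geq1$ we fix $\delta_k>0$ with $M(\delta_k)=2^{-k}$. We set $s_k(z)=\min(1,\delta_k/q(z))$, with $s_k(z)=1$ if $q(z)=0$. Then
\begin{equation}\label{eq:thin}
q(z)s_k(z)\leq\delta_k\quad\text{for all }z,\qquad\sum_{z\in\Gamma}q(z)s_k(z)=2^{-k}.
\end{equation}
Let $(U_n)_{n\geq0}$ be iid uniform variables on $[0,1]$, independent of the walk and of the environment. Stopping times refer to the filtration
\[
\F_n=\sigma(X_0,\dots,X_n,U_0,\dots,U_{n-1}).
\]

\begin{defin}
Let $j\geq1$. For the walk started at level $j$, we set $S_{j-1}=0$ and, for $k\geq j$,
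\[
S_k=1+\inf\big\{n\geq S_{k-1}:\ X_n\notin\{X_i: S_{k-1}\leq i<n\}\ \text{ and }\ U_n\leq s_k(X_{n+1}-X_n)\big\},
\]
with $\inf\emptyset=\infty$. Block $k$ is the time interval $[S_{k-1},S_k)$, and $R_k=R(S_k)$.
\end{defin}

Thus only the first departure from a site \emph{within a block} can end that block. We write $\Pq_{x,j}$, $\Eq_{x,j}$ and $\E_{x,j}$ for the walk started at $x$ at level $j$, and we omit $j$ when $j=1$.

Each $S_k$ is a stopping time. By the strong Markov property in the environment $\omega$, on $\{S_k<\infty\}$ the walk after time $S_k$, together with its blocks, is a walk started at $X_{S_k}$ at level $k+1$.

\subsection{Number of sites visited by the blocks}

We now bound $R_k$. We will need the bound to hold when the environment is known on a finite set. For $A\subset\Gamma$ we write $\omega_A=(\omega_a)_{a\in A}$.

\begin{defin}
Let $A\subset\Gamma$ be finite. An event $B$ is carried by $A$ if there is a stopping time $\tau$ such that $B\in\F_\tau$ and, on $B$, we have $\tau<\infty$ and $X_i\in A$ for all $i<\tau$.
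\end{defin}

If $B$ is carried by $A$, summing over paths shows that $\Pq_{x,j}(B)$ depends only on $\omega_A$. The sure event is carried by every finite set, with $\tau=0$.

\begin{lem}\label{lem:fresh}
Let $k\geq j\geq1$ and $0\leq t\leq2^{-k-1}$. If $B$ is carried by the finite set $A$, then for every $x\in\Gamma$,
\[
\E\Big[\Eq_{x,j}\big[e^{tR_k};B\big]\ \Big|\ \omega_A\Big]\leq4e^{t|A|}\,\Pq_{x,j}(B).
\]
\end{lem}

\begin{proof}
Fix $\omega_A$, and work under the law of the walk averaged over the rest of the environment. Call a time $n$ fresh if $X_n\notin A\cup\{X_0,\dots,X_{n-1}\}$. At a fresh time, the quenched probability of the past does not involve $\omega_{X_n}$. Hence, conditionally on $\F_n$, the step $X_{n+1}-X_n$ has law $q$.

The event that $n$ is fresh and lies in block $i$ belongs to $\F_n$. On this event $X_n$ has not been visited earlier in the block. So by \eqref{eq:thin} we have $S_i=n+1$ with conditional probability $2^{-i}$.

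Let $\tau$ be the stopping time associated with $B$, and let $Q_i$ be the number of fresh times $n\geq\tau$ in block $i$. Conditionally on $\F_{\tau\vee S_{i-1}}$, the variable $Q_i$ is dominated by a geometric variable $G_i$ on $\{1,2,\dots\}$ with success probability $2^{-i}$. For $i\leq k$, the expectation of $e^{tG_i}$ is
\[
\frac{1}{1-2^i(1-e^{-t})}\leq\frac{1}{1-2^it}\leq\frac{1}{1-2^{i-k-1}} .
\]
The variables $Q_j,\dots,Q_{i-1}$ are $\F_{\tau\vee S_{i-1}}$-measurable. By successive conditioning, the conditional expectation of $e^{t(Q_j+\dots+Q_k)}$ given $\F_\tau$ is therefore at most
\[
\prod_{m\geq1}(1-2^{-m})^{-1}<4.
\]
On $B$ we have $R_k\leq|A|+Q_j+\dots+Q_k$, and the result follows.
\end{proof}

In particular $R_k<\infty$ almost surely. As $v$ runs over the sites with $H_v<S_k$, the number $R(H_v)$ takes each of the values $0,\dots,R_k-1$ exactly once. So for $t>0$,
\begin{equation}\label{eq:geom}
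\sum_{v\in\Gamma}e^{tR(H_v)}\mathbf 1_{\{H_v<S_k\}}=\frac{e^{tR_k}-1}{e^t-1}\leq\frac{e^{tR_k}}{t}.
\end{equation}
Mass transport turns this into a bound on a sum over starting points.

\begin{lem}\label{lem:mt}
For $k\geq1$, $0<t\leq2^{-k-2}$ and $x\in\Gamma$,
\[
\sum_{w\in\Gamma}\E_{w,k+1}\big[e^{tR(H_x)};\,H_x<S_{k+1}\big]\leq\frac4t .
\]
\end{lem}

\begin{proof}
By translation invariance, the term indexed by $w$ equals $\E_{0,k+1}[e^{tR(H_v)};H_v<S_{k+1}]$ with $v=x-w$. By \eqref{eq:geom}, the sum is at most $t^{-1}\E_{0,k+1}[e^{tR_{k+1}}]$. We conclude by Lemma \ref{lem:fresh} with $A=\emptyset$.
\end{proof}

We also need a version of Lemma \ref{lem:fresh} for two walks in the same environment.

\begin{lem}\label{lem:two}
Let $k\geq1$, $0\leq\lambda\leq2^{-k-3}$ and $w\in\Gamma$. If $B$ and $B'$ are carried by the finite set $A$, then
\[
\E\Big[\Eq_0\big[e^{\lambda R_k};B\big]\ \Eq_{w,k+1}\big[e^{\lambda R_{k+1}};B'\big]\ \Big|\ \omega_A\Big]\leq4e^{2\lambda|A|}\,\Pq_0(B)\,\Pq_{w,k+1}(B').
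\]
\end{lem}

\begin{proof}
We have $\Eq_0[e^{\lambda R_k};B]^2\leq\Pq_0(B)\,\Eq_0[e^{2\lambda R_k};B]$, and $\Pq_0(B)$ depends only on $\omega_A$. By Lemma \ref{lem:fresh}, the $L^2$ norm of the first factor, conditionally on $\omega_A$, is at most $2e^{\lambda|A|}\Pq_0(B)$. In the same way, that of the second factor is at most $2e^{\lambda|A|}\Pq_{w,k+1}(B')$. The Cauchy--Schwarz inequality gives the result.
\end{proof}

\subsection{Probability that a block visits a given site}

This section contains the main estimate. It holds for every iid environment, whether or not \eqref{K} is satisfied. Let $V_{k,x}$ be the event that $X_n=x$ for some $n$ in block $k+1$.

\begin{prop}\label{prop:main}
Let $k\geq1$ and $\lambda=2^{-k-4}$. For every $x\in\Gamma$,
\[
\E_0\big[e^{\lambda R_{k+1}};\,V_{k,x}\big]\leq2^{13}\,4^k\delta_k .
\]
\end{prop}

\begin{proof}
For $y,w\in\Gamma$, set
\[
J(y,w)=\omega_y(w-y)\,s_k(w-y).
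\]
This variable depends only on $\omega_y$, and $\E[J(y,w)]\leq\delta_k$ by \eqref{eq:thin}.

\medskip
\emph{First step: decomposition at the last jump of block $k$.}
Let $\sigma_y=\inf\{n\geq S_{k-1}:X_n=y\}$. By the definition of $S_k$, the event
\[
D_{y,w}=\{S_k<\infty,\ X_{S_k-1}=y,\ X_{S_k}=w\}
\]
is equal to
\[
\{\sigma_y<S_k\}\cap\{X_{\sigma_y+1}=w,\ U_{\sigma_y}\leq s_k(w-y)\}.
\]
On this event $R_k=R(\sigma_y+1)$. Both $\{\sigma_y<S_k\}$ and $R(\sigma_y+1)$ are $\F_{\sigma_y}$-measurable. The strong Markov property at $\sigma_y$ therefore gives
\[
\Eq_0\big[e^{\lambda R_k};D_{y,w}\big]=\Eq_0\big[e^{\lambda R(\sigma_y+1)};\sigma_y<S_k\big]\,J(y,w)\leq\Eq_0\big[e^{\lambda R_k};H_y<S_k\big]\,J(y,w).
\]
Moreover, $R_{k+1}$ is at most $R_k$ plus the number of sites visited in block $k+1$. Applying the strong Markov property at $S_k$ and averaging over $\omega$, we get
\[
\E_0\big[e^{\lambda R_{k+1}};V_{k,x}\big]\leq\sum_{y,w}\E\Big[J(y,w)\ \Eq_0\big[e^{\lambda R_k};H_y<S_k\big]\ \Eq_{w,k+1}\big[e^{\lambda R_{k+1}};H_x<S_{k+1}\big]\Big].
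\]
We split the last factor according to whether $H_x<H_y$ or $H_y\leq H_x$. Let $\Sigma_1$ and $\Sigma_2$ be the two resulting sums. All terms are non-negative, so we may exchange sums freely.

\medskip
\emph{Second step: the walk reaches $x$ before coming back to $y$.}
For finite sets $A_1,A_2\subset\Gamma$, consider the events
\[
B=\big\{H_y<S_k,\ \{X_i:i<H_y\}=A_1\big\},\qquad
B'=\big\{H_x<S_{k+1}\wedge H_y,\ \{X_i:i<H_x\}=A_2\big\}.
\]
They are carried by $A=A_1\cup A_2\cup\{y\}$, and $J(y,w)$ depends only on $\omega_A$. We apply Lemma \ref{lem:two}, use $|A|\leq|A_1|+|A_2|+1$, and sum over $A_1$ and $A_2$. This gives
\[
\Sigma_1\leq4e^{2\lambda}\sum_{y,w}\E\Big[J(y,w)\ \Eq_0\big[e^{2\lambda R(H_y)};H_y<S_k\big]\ \Eq_{w,k+1}\big[e^{2\lambda R(H_x)};H_x<S_{k+1}\wedge H_y\big]\Big].
\]
The two quenched expectations involve no step out of $y$, so they do not depend on $\omega_y$. We may thus replace $J(y,w)$ by its mean, which is at most $\delta_k$. We then drop the constraint $H_x<H_y$ and sum over $y$ using \eqref{eq:geom}:
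\[
\Sigma_1\leq\frac{2e^{2\lambda}\delta_k}{\lambda}\sum_w\E\Big[\Eq_0\big[e^{2\lambda R_k}\big]\ \Eq_{w,k+1}\big[e^{2\lambda R(H_x)};H_x<S_{k+1}\big]\Big].
\]
Split the last factor again according to the set $A_2=\{X_i:i<H_x\}$. The part corresponding to $A_2$ depends only on $\omega_{A_2}$. Lemma \ref{lem:fresh}, applied to the sure event, gives
\[
\E\big[\Eq_0[e^{2\lambda R_k}]\ \big|\ \omega_{A_2}\big]\leq4e^{2\lambda|A_2|}.
\]
Summing over $A_2$ and using Lemma \ref{lem:mt} with $t=4\lambda=2^{-k-2}$, we obtain
\begin{equation}\label{eq:S1}
\Sigma_1\leq\frac{8e^{2\lambda}\delta_k}{\lambda}\sum_w\E_{w,k+1}\big[e^{4\lambda R(H_x)};H_x<S_{k+1}\big]\leq\frac{8e^{2\lambda}\delta_k}{\lambda^2}.
\end{equation}

\medskip
\emph{Third step: the walk comes back to $y$ first.}
Here we drop the constraint $H_y<S_k$ on the walk started at $0$. We apply Lemma \ref{lem:two} with $B$ the sure event,
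\[
B'=\big\{H_y\leq H_x<S_{k+1},\ \{X_i:i<H_x\}=A_2\big\}
\]
and $A=A_2\cup\{y\}$. Summing over $A_2$ gives
\[
\Sigma_2\leq4e^{2\lambda}\sum_{y,w}\E\Big[J(y,w)\ \Eq_{w,k+1}\big[e^{2\lambda R(H_x)};H_y\leq H_x<S_{k+1}\big]\Big].
\]
Translate the term indexed by $(y,w)$ by $-y$. The map $(y,w)\mapsto(v,z)=(x-y,w-y)$ is a bijection of $\Gamma^2$. Using \eqref{eq:geom} for the sum over $v$, we get
\begin{align*}
\Sigma_2&\leq4e^{2\lambda}\sum_{z}\sum_v\E\Big[J(0,z)\ \Eq_{z,k+1}\big[e^{2\lambda R(H_v)};H_0\leq H_v<S_{k+1}\big]\Big]\\
&\leq\frac{2e^{2\lambda}}{\lambda}\sum_z\E\Big[J(0,z)\ \Eq_{z,k+1}\big[e^{2\lambda R_{k+1}};H_0<S_{k+1}\big]\Big].
\end{align*}
For a finite set $A_3$, the event $\{H_0<S_{k+1},\ \{X_i:i<H_0\}=A_3\}$ is carried by $A_3\cup\{0\}$, and $J(0,z)$ depends only on $\omega_0$. We apply Lemma \ref{lem:fresh} with $A=A_3\cup\{0\}$ and sum over $A_3$:
\[
\Sigma_2\leq\frac{8e^{4\lambda}}{\lambda}\sum_z\E\Big[J(0,z)\ \Eq_{z,k+1}\big[e^{2\lambda R(H_0)};H_0<S_{k+1}\big]\Big].
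\]
The quenched expectation no longer depends on $\omega_0$, so $J(0,z)$ can be replaced by its mean. Lemma \ref{lem:mt} with $t=2\lambda$ yields
\begin{equation}\label{eq:S2}
\Sigma_2\leq\frac{16e^{4\lambda}\delta_k}{\lambda^2}.
\end{equation}
Since $\lambda\leq1/32$, the bounds \eqref{eq:S1} and \eqref{eq:S2} add up to at most $32\delta_k/\lambda^2=2^{13}4^k\delta_k$.
\end{proof}

\subsection{Proof of the theorems}

It remains to sum the previous estimate over the blocks. The two elementary lemmas that we need are proved in the annex.

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{prop:main} and Lemma \ref{lem:series}, for every $x\in\Gamma$,
\[
\sum_{k\geq1}\Prob_0(V_{k,x})\leq2^{13}\sum_{k\geq1}4^k\delta_k<\infty .
\]
By the Borel--Cantelli lemma, almost surely every site is visited in only finitely many blocks.

By Lemma \ref{lem:fresh}, $R(S_k)$ is almost surely finite for every $k$. On the event $\{R(\infty)=\infty\}$, all the $S_k$ are therefore finite almost surely. Since $S_k\geq k$, the blocks are then finite intervals that cover all times. Hence every site is visited finitely many times.

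An irreducible Markov chain on an infinite set visits infinitely many sites almost surely. The last assertion follows by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\beta=1/\theta-1>0$. Suppose that $X_n=x$ and $R(n)\geq N$. If $n$ lies in block $1$, then $R_1\geq N$, which has probability at most $4e^{-N/4}$ by Lemma \ref{lem:fresh}. Otherwise $n$ lies in block $k+1$ for some $k\geq1$, and then $V_{k,x}$ holds and $R_{k+1}\geq N$.

By Proposition \ref{prop:main} and Lemma \ref{lem:series}, the probability to be bounded is at most
\[
4e^{-N/4}+2^{13}\sum_{k\geq1}4^k\delta_k\,e^{-N2^{-k-4}}
\leq4e^{-N/4}+2^{13}c^{-1/\theta}N^{-\beta}\sum_{k\in\Z}(N2^{-k})^{\beta}e^{-N2^{-k}/16}.
\]
The last sum does not change when $N$ is doubled, and it is bounded for $N\in[1,2]$. It is therefore bounded by a constant depending only on $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
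Let $r=Ln^{1/d}$, where $L$ is a large constant. For every $n\geq1$, the annulus $\{r<|z|\leq2r\}$ contains at least $2n$ sites, and the assumed lower bound on $q$ holds in it. A set of at most $n$ sites misses at least $n$ sites of this annulus.

In case (i) this gives $T(n)\geq c'n^{-1}(\log(n+1))^b$, so \eqref{K} holds. In case (ii) it gives $T(n)\geq c'n^{-\alpha/d}$, so \eqref{K} holds and Theorem \ref{th2} applies with $\theta=\alpha/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Theorem \ref{th1} shows that (i) implies (ii). The constant environment $\omega_x=q$ is iid and irreducible, so (ii) implies (iii). Lemma \ref{lem:fourier} shows that (iii) implies (i).
\end{proof}

\section{Annex}

\begin{lemA}\label{lem:series}
We have
\[
\sum_{k\geq1}4^k\delta_k\leq4\sum_{j\geq0}\frac{2^{-j}}{T(2^j)}.
\]
Moreover, if $T(n)\geq cn^{-\theta}$ for all $n\geq1$, then $4^k\delta_k\leq c^{-1/\theta}\,2^{k(1-1/\theta)}$ for all $k\geq1$.
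\end{lemA}

\begin{proof}
Let $n_k=\#\{z:q(z)>\delta_k\}$. Since $M(\delta_k)<1$, we have $n_k\geq1$. The equation $M(\delta_k)=2^{-k}$ reads $n_k\delta_k+T(n_k)=2^{-k}$. Hence
\begin{equation}\label{eq:nk}
4^k\delta_k\leq\frac{2^k}{n_k}\qquad\text{and}\qquad T(n_k)\leq2^{-k}.
\end{equation}
Fix $j\geq0$ and consider the indices $k$ with $2^{j-1}<n_k\leq2^j$. For each of them, \eqref{eq:nk} gives $4^k\delta_k\leq2^{1-j}2^k$ and $2^k\leq1/T(2^j)$. Their total contribution is therefore at most $2^{1-j}\cdot2/T(2^j)$. Summing over $j$ proves the first claim.

If $T(n)\geq cn^{-\theta}$, the second inequality in \eqref{eq:nk} gives $n_k\geq(c2^k)^{1/\theta}$. The first inequality then gives the second claim.
\end{proof}

\begin{lemA}\label{lem:fourier}
Let $q$ be as in Theorem \ref{th3}. If the mean walk is transient, then \eqref{K} holds.
\end{lemA}

\begin{proof}
In both cases $q$ is symmetric. We use the classical Fourier criterion (see \cite{KS}): an irreducible symmetric random walk on a countable abelian group is transient if and only if $1/(1-\hat q)$ is integrable for the Haar measure of the dual group, where $\hat q(\chi)=\sum_zq(z)\chi(z)$.

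In case (a), let $m\geq1$ and $0<u\leq1/m$. We have $1-\cos v\leq2\min(1,v^2)$, and $q(n)\leq(m/n)^aq(m)$ for $1\leq n\leq m$. Hence
\[
1-\hat q(u)=2\sum_{n\geq1}q(n)(1-\cos nu)\leq4q(m)\sum_{n=1}^m\Big(\frac nm\Big)^{2-a}+4\sum_{n>m}q(n).
\]
Since $a<3$, the sum $\sum_{n=1}^m(n/m)^{2-a}$ is at most $Cm$, where $C$ depends only on $a$. On the other hand, the two monotonicity assumptions give
\[
T(m)\geq\sum_{n>m}q(n)\geq m\,q(2m)\geq\frac{m\,q(m)}{8}.
\]
So $1-\hat q(u)\leq C'T(m)$. Taking $m=2^j$ for $u\in(2^{-j-1},2^{-j}]$, we obtain
\[
\int_0^1\frac{\mathrm du}{1-\hat q(u)}\geq\frac1{2C'}\sum_{j\geq0}\frac{2^{-j}}{T(2^j)}.
\]

In case (b), we have $q(\Gamma\setminus\Gamma_j)=T(2^j)$. The characters that are trivial on $\Gamma_j$ but not on $\Gamma_{j+1}$ have Haar measure $2^{-j-1}$, and they satisfy $1-\hat q(\chi)\leq2T(2^j)$. The integral of $1/(1-\hat q)$ is therefore at least $\frac14\sum_{j\geq0}2^{-j}/T(2^j)$.

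In both cases transience makes this series converge, which is \eqref{K}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baumler} J.~B\"aumler. Recurrence and transience of symmetric random walks with long-range jumps. arXiv:2209.09901.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.}, 9:29--66, 1999.

\bibitem{Berger} N.~Berger. Transience, recurrence and critical behavior for long-range percolation. \emph{Comm. Math. Phys.}, 226:531--558, 2002.

\bibitem{BZ} E.~Bolthausen and O.~Zeitouni. Multiscale analysis of exit distributions for random walks in random environments. \emph{Probab. Theory Related Fields}, 138:581--645, 2007.

\bibitem{BK} J.~Bricmont and A.~Kupiainen. Random walks in asymmetric random environments. \emph{Comm. Math. Phys.}, 142:345--420, 1991.

\bibitem{BW} S.~Brofferio and W.~Woess. On transience of card shuffling. \emph{Proc. Amer. Math. Soc.}, 129:1513--1519, 2001.

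\bibitem{CFG} P.~Caputo, A.~Faggionato and A.~Gaudilli\`ere. Recurrence and transience for long-range reversible random walks on a random point process. arXiv:0811.4623.

\bibitem{CCKW} X.~Chen, Z.-Q.~Chen, T.~Kumagai and J.~Wang. Quenched invariance principle for long range random walks in balanced random environments. arXiv:2007.03391.

\bibitem{CP} F.~Comets and S.~Popov. Ballistic regime for random walks in random environment with unbounded jumps and Knudsen billiards. arXiv:1009.0048.

\bibitem{DE} D.~A.~Darling and P.~Erd\H{o}s. On the recurrence of a certain chain. \emph{Proc. Amer. Math. Soc.}, 19:336--338, 1968.

\bibitem{DMR} M.~Disertori, F.~Merkl and S.~W.~W.~Rolles. Transience of vertex-reinforced jump processes with long-range jumps. arXiv:2305.07359.

\bibitem{GZ} X.~Guo and O.~Zeitouni. Quenched invariance principle for random walks in balanced random environment. \emph{Probab. Theory Related Fields}, 152:207--230, 2012.

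\bibitem{Kalikow} S.~A.~Kalikow. Generalized random walk in a random environment. \emph{Ann. Probab.}, 9:753--768, 1981.

\bibitem{KS} H.~Kesten and F.~Spitzer. Random walk on countably infinite Abelian groups. \emph{Acta Math.}, 114:237--265, 1965.

\bibitem{Kleinberg} J.~Kleinberg. The small-world phenomenon: an algorithmic perspective. \emph{Proc. 32nd ACM Symposium on Theory of Computing}, 163--170, 2000.

\bibitem{KKM} T.~Klimsiak, T.~Komorowski and L.~Marino. Homogenization of stable-like operators with random, ergodic coefficients. arXiv:2402.04752.

\bibitem{Lawler} G.~F.~Lawler. Recurrence and transience for a card shuffling model. \emph{Combin. Probab. Comput.}, 4:133--142, 1995.

\bibitem{OAI} OpenAI. Directional transience implies ballisticity. Preprint, github.com/openai/math, 2026.

\bibitem{Sabot} C.~Sabot. Random walks in random Dirichlet environment are transient in dimension $d\geq3$. \emph{Probab. Theory Related Fields}, 151:297--317, 2011.

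\bibitem{Sinai} Ya.~G.~Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.}, 27:256--268, 1982.

\bibitem{Solomon} F.~Solomon. Random walks in a random environment. \emph{Ann. Probab.}, 3:1--31, 1975.

\end{thebibliography}

\end{document}
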